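\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\HH}{\mathbf H}
\newcommand{\uH}{\underline{\mathbf H}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\uD}{\underline{D}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\tb}{\mathbf t}
\newcommand{\cb}{\mathbf c}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\VA}{\operatorname{V}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Dunkl operators and completions]{Dunkl operators and completions of symplectic reflection algebras}
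\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct Dunkl operators for an arbitrary symplectic reflection algebra and obtain an explicit formula for Losev's isomorphism of completions. The formula needs no completion along a symplectic leaf. It holds over any Noetherian ring, under a hypothesis that is automatic over $\C$ and cannot be dropped in general. We apply it to describe the completions at all points of all Calogero--Moser spaces.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}
The purpose of this paper is to write down the isomorphism of completions for symplectic reflection algebras (SRA) and to find out how far it extends.

We work with a somewhat larger class of algebras. Let $R\neq0$ be a commutative Noetherian ring, let $V$ and $\cc$ be free $R$-modules of finite rank, and let a finite group $\Gamma$ act linearly on $V$. Fix $\kappa=\sum_{g\in\Gamma}\kappa_g\,g$, where the forms $\kappa_g\in\cc S(\cc)\otimes\bigwedge^2V^*$ satisfy
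\begin{equation}\label{eq:PBW}
\kappa_{hgh^{-1}}(hu,hv)=\kappa_g(u,v),\qquad \kappa_g\wedge(g\xi-\xi)=0
\end{equation}
for all $g,h\in\Gamma$, $u,v\in V$, $\xi\in V^*$. Let $\HH$ be the quotient of $S(\cc)\otimes TV\#\Gamma$ by the relations
$$[u,v]=\kappa(u,v),\qquad u,v\in V.$$
These algebras go back to Drinfeld, \cite{D}. Conditions (\ref{eq:PBW}) resolve the ambiguities $gv_jv_i$ and $v_kv_jv_i$ in the diamond lemma, \cite{Be}. So the ordered monomials in a basis of $V$, multiplied by elements of $\Gamma$, form an $S(\cc)$-basis of $\HH$. In particular, $\HH$ is Noetherian and $\HH/\cc\HH=SV\#\Gamma$.

The SRA of Etingof and Ginzburg, \cite{EG}, is the case when $R=k$ is a field, $\Gamma\subset\operatorname{Sp}(V,\omega)$ and
$$\kappa=\tb\,\omega+\sum_{s\in S}\cb(s)\,\omega_s\,s .$$
Here $S$ consists of those $s$ for which $\operatorname{im}(s-1)$ is a symplectic plane, and $\omega_s$ is the pull-back of $\omega$ under the orthogonal projection to that plane. A basis of $\cc$ is formed by $\tb$ and the variables $\cb(s)$, one for each conjugacy class in $S$.

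For an SRA over $\C$ and $b\in V^*$, Losev proved that the completion of $\HH$ at $b$ is a matrix algebra over the completed SRA of the stabilizer $\Gamma_b$, see \cite{L}, Theorem 1.2.1. His proof lifts and diagonalizes an Euler derivation, and it needs characteristic $0$. A formula for the isomorphism was known for rational Cherednik algebras and special points $b$, by the work of Bezrukavnikov and Etingof, \cite{BE}. A formula in the general case is considered unlikely in \cite{L}, Subsection 1.2. We give one below. For wreath products, a Dunkl representation of a different kind was constructed in \cite{EGGO}.

The formula is stated in Subsection \ref{SS_compl} and proved in Section \ref{S_compl}. Section \ref{S_appl} proves the applications listed in Subsection \ref{SS_appl}. Section \ref{S_ex} contains examples and a counterexample.

\subsection{Completions}\label{SS_compl}
For $b\in V^*$ let $\m_b\subset\HH$ be the preimage of the ideal of $SV\#\Gamma$ generated by the elements of $(SV)^\Gamma$ vanishing at $b$. Set $\HH^{\wedge_b}:=\varprojlim\HH/\m_b^n$. Fix a subgroup $\uG\subset\Gamma$. The data $\uG$ and $\sum_{g\in\uG}\kappa_gg$ define algebras $\uH$ and $\uH^{\wedge_b}$ in the same way.

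We say that a pair $(b,w)$ of elements of $V^*$ is {\it admissible} if $w$ is fixed by $\uG$ and
\begin{equation}\label{eq:adm}
(\gamma b-b,\ \gamma w-w):V\rightarrow R^2\quad\text{is surjective for all }\gamma\in\Gamma\setminus\uG .
\end{equation}
Over a field, (\ref{eq:adm}) means that $\gamma b-b$ and $\gamma w-w$ are linearly independent. The letters $\lambda,\mu,\nu$ will denote points of the orbit $\Gamma w\cong\Gamma/\uG$.

For an $S(\cc)$-algebra $A$ with a homomorphism $\uH\rightarrow A$ consider the centralizer algebra of \cite{BE},
$$\CC(A):=\End_A(R\Gamma\otimes_{R\uG}A)\cong\Mat_{|\Gamma/\uG|}(A),$$
formed by the endomorphisms of a right $A$-module. It contains $\Gamma$ and the projections $e_{\gamma w}$ to the summands $\gamma\otimes A$. For $v\in V$ it also contains the diagonal matrix $\underline v:\gamma\otimes a\mapsto\gamma\otimes(\gamma^{-1}v)a$.

Our main result is as follows.

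\begin{Thm}\label{Thm:main}
Let $(b,w)$ be admissible, and set $B:=\CC(\uH^{\wedge_b})$.
\begin{enumerate}
\item There are unique elements $\phi_{\lambda\mu}\in\cc\,e_\lambda Be_\mu$, $\lambda\neq\mu$, such that
\begin{equation}\label{eq:Dunkl}
\theta(\gamma)=\gamma,\qquad
\theta(v)=\underline v+\sum_{\lambda\neq\mu}\langle\lambda-\mu,v\rangle\,\phi_{\lambda\mu}
\end{equation}
defines a homomorphism $\theta:\HH\rightarrow B$ of $S(\cc)$-algebras.
\item It extends to an isomorphism $\HH^{\wedge_b}\xrightarrow{\sim}B$ of topological algebras.
\item Suppose that $b$ is fixed by $\uG$. For each pair $\lambda=\gamma w\neq\mu=\gamma'w$ choose $u,u'\in V$ with
$$\langle\lambda-\mu,u\rangle=0,\qquad\langle\gamma b-\gamma'b,u\rangle=1,\qquad\langle\lambda-\mu,u'\rangle=1,$$
and let $G_{\lambda\mu}$ be the operator $\sum_{m\geqslant0}(1-\ad\underline u)^m$ on $e_\lambda Be_\mu$. Then $\phi_{\lambda\mu}=\sum_{n\geqslant1}\phi^{(n)}_{\lambda\mu}$, where
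\begin{equation}\label{eq:rec}
\begin{split}
\phi^{(1)}_{\lambda\mu}&=G_{\lambda\mu}\bigl(e_\lambda\,\kappa(u,u')\,e_\mu\bigr),\\
\phi^{(n)}_{\lambda\mu}&=G_{\lambda\mu}\Bigl(\sum_{i=1}^{n-1}\sum_{\nu\neq\lambda,\mu}\langle\nu-\lambda,u\rangle\,\phi^{(i)}_{\lambda\nu}\phi^{(n-i)}_{\nu\mu}\Bigr),\qquad n\geqslant 2.
\end{split}
\end{equation}
\end{enumerate}
\end{Thm}

We call the elements $\theta(v)$ {\it Dunkl operators}. In the situation of \cite{BE} only $\phi^{(1)}$ survives, and they are the usual ones, see Subsection \ref{SS_Cher}. No division by integers occurs in (\ref{eq:rec}), and $|\Gamma|$ need not be invertible in $R$.

\begin{Cor}\label{Cor:field}
Let $R=k$ be an infinite field, $b\in V^*$ and $\uG=\Gamma_b$. Suppose that
\begin{itemize}
\item[($*$)] for every $\gamma\notin\uG$ the restriction of $\gamma-1$ to $(V^*)^{\uG}$ has rank at least $2$.
\end{itemize}
Then $\HH^{\wedge_b}\cong\Mat_{|\Gamma/\Gamma_b|}(\uH^{\wedge_0})$. For an SRA, condition $(*)$ holds for all $b$ if $\operatorname{char}k\nmid|\Gamma|$. It also holds for all $b$ if $\Gamma=S_n\ltimes\Gamma_1^n$ acts on $(k^2)^n$, where $\Gamma_1\subset\operatorname{SL}_2(k)$, $\operatorname{char}k\nmid|\Gamma_1|$ and $n$ is arbitrary.
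\end{Cor}

For SRA over $\C$ this is Losev's theorem. One might hope that no hypothesis is needed at all. This is false: Proposition \ref{Prop:counter} gives a counterexample in every odd characteristic.

The sheaf version of Losev's theorem, \cite{L}, Theorem 2.5.3, lives on the formal neighborhood of a symplectic leaf. Our next result says that the Dunkl operators are defined on the complement to finitely many hyperplanes. For $0\neq f\in(SV)^{\uG}$ let $\uH_f$ denote the microlocalization: the inverse limit of the Ore localizations of $\uH/\cc^n\uH$ at the lifts of the powers of $f$.

\begin{Thm}\label{Thm:loc}
Let $\HH$ be an SRA over an algebraically closed field $k$ with $\operatorname{char}k\nmid|\Gamma|$. Let $w=\omega(\check w,\cdot)\in V^*$ be arbitrary and $\uG=\Gamma_w$. Let $\alpha_s$ be the projection of $\check w\in V$ to $\operatorname{im}(s-1)$, and set $\delta:=\prod_{s\in S\setminus\uG}\alpha_s$.

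There are unique $\phi_{\lambda\mu}\in\cc\,e_\lambda\CC(\uH_\delta)e_\mu$ such that (\ref{eq:Dunkl}) defines a homomorphism $\HH\rightarrow\CC(\uH_\delta)$. It induces the isomorphism of Theorem \ref{Thm:main} at every $b$ such that $(b,w)$ is admissible. As $w$ runs over the points with stabilizer $\uG$, these $b$ exhaust the whole \'etale locus $\{b\mid\Gamma_b\subset\uG\}$.
\end{Thm}

Let us say where (\ref{eq:Dunkl}) comes from. It forces the elements $\theta(v)+z\sum_\lambda\langle\lambda,v\rangle e_\lambda$ to satisfy the relations of $\HH$ for all scalars $z$. This is an algebraic analog of a twistor line, compare with \cite{K}. The idea of finding a local model with the help of twistor lines is borrowed from Kaledin and Lehn, \cite{KL}. The acyclic subalgebra in our proof is modeled on the $dd^c$-argument of \cite{DGMS}. We use no results of these three papers.

\subsection{Applications}\label{SS_appl}
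The completions above are taken at the zero value of the parameters. We can now pass to other values. Let $\HH$ be an SRA, and let $H=H_{t,c}$ be its specialization, where $c$ is arbitrary and one of the following holds:
\begin{itemize}
\item[(I)] $k=\C$ and $t=0$;
\item[(II)] $k$ is algebraically closed of characteristic $p>2$, $p\nmid|\Gamma|$, and $t=1$.
\end{itemize}
Then $H$ is finite over its center $Z$. For the standard filtration, $\gr Z=(SV)^\Gamma$ in case (I), see \cite{EG}, Theorem 3.3. In case (II), $\gr Z$ consists of the $p$th powers of the elements of $(SV)^\Gamma$, see Theorem 9.1.1 in Etingof's appendix to \cite{BFG}, and also \cite{BC}.

Set $X:=\Spec Z$. For a closed point $x\in X$ with maximal ideal $\n_x$, let $\m_x\subset\HH$ be the preimage of $\n_xH$, and put $\HH^{\wedge_x}:=\varprojlim\HH/\m_x^n$. For a subvariety $\Sigma\subset X$ with ideal $I$, let $\VA(\Sigma)\subset V^*/\Gamma$ be the zero set of $\gr I$. It has the same dimension as $\Sigma$.

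Decompose $V=V_0\oplus V_+$, where $V_0=V^{\uG}$ and $V_+$ is $\uG$-stable. Then $\uH$ is the tensor product over $k[\tb]$ of the Weyl algebra of $V_0$ and the algebra $\uH^+$ attached to $V_+$. With the obvious notation, $\underline X=X_0\times\underline X^+$, where $X_0$ is an affine space of dimension $\dim V_0$.

\begin{Thm}\label{Thm:gen}
Let $\Sigma\subset X$ be an irreducible locally closed subvariety. Let $b\in V^*$ lie over a point of $\VA(\Sigma)$, and $\uG=\Gamma_b$. For every $x$ in a dense open subset of $\Sigma$ there are a point $x_+\in\underline X^+$ and an isomorphism of topological $S(\cc)$-algebras
\begin{equation}\label{eq:x}
\HH^{\wedge_x}\cong\Mat_{|\Gamma/\uG|}\bigl(\uH^{\wedge_{(0,x_+)}}\bigr).
\end{equation}
\end{Thm}

In case (II) the Weyl algebra is Azumaya, so (\ref{eq:x}) gives
$$H/\n_xH\cong\Mat_{p^d|\Gamma/\uG|}\bigl(\underline H^+/\n_{x_+}\underline H^+\bigr),\qquad 2d=\dim V_0 .$$
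For $b$ general in a top-dimensional component of $\VA(\Sigma)$ we have $2d\geqslant\dim\Sigma$. This is a statement of Kac--Weisfeiler type; see \cite{T} for earlier divisibility results. In case (II) we make no claim about the special points of $\Sigma$.

In case (I) we can treat every point. Here $X$ is the Calogero--Moser space. Its symplectic leaves are smooth irreducible locally closed subvarieties, \cite{BG}. By Martino's theorem, \cite{M}, for each leaf $\Sigma$ the variety $\VA(\Sigma)$ is the closure of a single leaf $\mathcal L$ of $V^*/\Gamma$.

\begin{Thm}\label{Thm:all}
In case (I), let $\Sigma$ be a symplectic leaf of $X$, and let $\uG$ be the stabilizer of a point over $\mathcal L$. There is a zero-dimensional leaf $\{x_+\}\subset\underline X^+$ such that (\ref{eq:x}) holds for all $x\in\Sigma$.
\end{Thm}

Theorem 1.2.1 of \cite{L} is the case $c=0$. For $c\neq0$, Theorem 1.4.1 of \cite{L} (and \cite{B}, for Cherednik algebras) describes the finite dimensional quotient $\HH/\m_x$. Theorem \ref{Thm:all} describes the whole completion, including its deformation in $\tb$ and $\cb$. For wreath products, the transverse singularities of the variety $X$ were found in \cite{BMS} by means of quiver varieties.

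\section{Completion theorem}\label{S_compl}
\subsection{Structure of this section}
Subsection \ref{SS_flat} establishes the flatness of our completions. In Subsection \ref{SS_forms} we write the relations of $\HH$ as one equation for a matrix valued $1$-form, and we solve it in Subsection \ref{SS_solve}. The last two subsections derive the results of Subsection \ref{SS_compl}.

\subsection{Flatness}\label{SS_flat}
Let $\fa$ be the kernel of an $R$-algebra homomorphism $S(\cc)\rightarrow R$, for example, $\fa=(\cc)$. Call an $S(\cc)$-algebra $A$ {\it $\fa$-flat} if it is complete and separated in the $\fa$-adic topology and all maps
$$\fa^n/\fa^{n+1}\otimes_RA/\fa A\rightarrow\fa^nA/\fa^{n+1}A$$
are bijective. A homomorphism of $\fa$-flat algebras that is bijective modulo $\fa$ is bijective.

\begin{Lem}\label{Lem:flat}
Let $\m\subset\HH$ be the preimage of an ideal of $\HH/\fa\HH$ generated by central elements. Then the $\m$-adic completion $\HH^\wedge$ is $\fa$-flat, and $\HH^\wedge/\fa\HH^\wedge=(\HH/\fa\HH)^\wedge$.
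\end{Lem}
\begin{proof}
The ideal $\m$ has a centralizing sequence of generators. In a Noetherian ring such an ideal has the Artin--Rees property, \cite{MR}, 4.2.7. So $\m$-adic completion is exact on finitely generated modules. It follows that $\HH^\wedge/\fa^n\HH^\wedge=(\HH/\fa^n\HH)^\wedge$ and that $\fa^n\HH^\wedge/\fa^{n+1}\HH^\wedge$ is the completion of $\fa^n/\fa^{n+1}\otimes\HH/\fa\HH$. Finally, $\HH^\wedge=\varprojlim_n\varprojlim_m\HH/(\fa^n\HH+\m^m)$ because $\fa\subset\m$.
\end{proof}

\subsection{Matrix valued forms}\label{SS_forms}
Fix $w\in(V^*)^{\uG}$ such that $\gamma w-w:V\rightarrow R$ is surjective for all $\gamma\notin\uG$. Then all $\lambda-\mu$ with $\lambda\neq\mu$ are surjective. Let $\uH\rightarrow A$ be a homomorphism of $S(\cc)$-algebras, and $B:=\CC(A)$. We have $e_wBe_w=A$ and
\begin{equation}\label{eq:basic}
ge_\lambda g^{-1}=e_{g\lambda},\qquad g\underline vg^{-1}=\underline{gv},\qquad
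[\underline u,\underline v]=\sum_\lambda e_\lambda\kappa(u,v)e_\lambda .
\end{equation}
The first two equalities follow from the definitions. The $(w,w)$-entry of the third is the defining relation of $\uH$, and the other diagonal entries are conjugate to it.

Consider the graded algebra $\Omega^\bullet:=B\otimes\bigwedge^\bullet V^*$, and write $[\cdot,\cdot]$ for the supercommutator. The group $\Gamma$ acts diagonally, by conjugation on $B$; we denote this action by $g.\eta$. An element $D\in\Omega^1$ is a linear map $V\rightarrow B$, and $D^2(u,v)=[D(u),D(v)]$. So $\gamma\mapsto\gamma$, $v\mapsto D(v)$ defines a homomorphism $\HH\rightarrow B$ if and only if
$$D\text{ is $\Gamma$-invariant}\qquad\text{and}\qquad D^2=\kappa .$$
Let $\uD\in\Omega^1$ be the map $v\mapsto\underline v$. Both $\uD$ and $\kappa$ are $\Gamma$-invariant. Set
$$K^\bullet:=\bigoplus_{\lambda\neq\mu}e_\lambda Be_\mu\otimes\Bigl((\lambda-\mu)\wedge{\textstyle\bigwedge^{\bullet-1}}V^*\Bigr).$$
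This is a $\Gamma$-stable $S(\cc)$-submodule of $\Omega^\bullet$, and a direct summand as an $S(\cc)$-module. We have $K^0=0$, and (\ref{eq:Dunkl}) says precisely that $\theta|_V\in\uD+K^1$.

\begin{Lem}\label{Lem:K}
\begin{enumerate}
\item The products $KK$, $\uD K$ and $K\uD$ are contained in $K$.
\item $\kappa-\uD^2\in\cc K^2$.
\item $[\eta,\kappa]=\sum_g(\eta-g.\eta)\,(g\otimes\kappa_g)$ for every $\eta\in\Omega$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The $(\lambda,\mu)$-entry of a product of two elements of $K$ is a sum of multiples of the forms
$$(\lambda-\nu)\wedge(\nu-\mu)=(\lambda-\nu)\wedge(\lambda-\mu).$$
So it is divisible by $\lambda-\mu$. In particular, it vanishes for $\lambda=\mu$. The other two inclusions hold because $\uD$ is diagonal.

(2) By (\ref{eq:basic}), $\kappa-\uD^2$ is the sum of the terms $e_{g\mu}\,g\,e_\mu\otimes\kappa_g$ with $g\mu\neq\mu$. By (\ref{eq:PBW}), $(g\mu-\mu)\wedge\kappa_g=0$. Contracting with a vector on which $g\mu-\mu$ equals $1$, we see that $\kappa_g$ is divisible by $g\mu-\mu$.

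(3) By (\ref{eq:PBW}), $\kappa_g\wedge g\xi=\kappa_g\wedge\xi$ for all $\xi\in\bigwedge V^*$. Hence $(g\otimes\kappa_g)\,\eta=(g.\eta)\,(g\otimes\kappa_g)$.
\end{proof}

For $a\in K^1$ we put
$$F(a):=(\uD+a)^2-\kappa .$$
The lemma shows that $F(a)\in K^2$. Since $D:=\uD+a$ commutes with $D^2$, we also get the Bianchi identity
\begin{equation}\label{eq:Bianchi}
[D,F(a)]=-[D,\kappa]=-\sum_g(a-g.a)\,(g\otimes\kappa_g).
\end{equation}

\subsection{Existence and uniqueness of Dunkl operators}\label{SS_solve}
We keep the notation of the previous subsection and impose three conditions.
\begin{itemize}
\item[(A)] $A$ is $(\cc)$-flat.
\item[(B)] Modulo $\cc$, the map $\uH\rightarrow A$ is the map $SV\#\uG\rightarrow O\#\uG$ induced by a $\uG$-equivariant homomorphism from $SV$ to a commutative algebra $O$.
\item[(C)] For every $g\notin\uG$, the elements $v-gv$ with $v\in V$ and $\langle w,v-gv\rangle=0$ generate the unit ideal of $O$.
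\end{itemize}

\begin{Lem}\label{Lem:acyclic}
The operator $[\uD,\cdot]$ makes $K/\cc K$ an exact complex. The same holds for $\cc^nK/\cc^{n+1}K$ for every $n$.
\end{Lem}
\begin{proof}
By (A), the second claim follows from the first. The complex $K/\cc K$ is a direct sum over the pairs $(\lambda,\mu)$, and by equivariance we may assume that $\lambda=w$. By (B),
$$e_w(B/\cc B)e_\mu=\bigoplus_{g:\,g\mu=w}O\,e_wg,\qquad[\underline v,fe_wg]=(v-gv)fe_wg\quad(f\in O).$$
Let $N\subset V$ be the kernel of $w-\mu$. It is a direct summand of $V$, and $(w-\mu)\wedge\bigwedge V^*\cong\bigwedge N^*$. For $g\mu=w$ we have $N=\{v\mid\langle w,v-gv\rangle=0\}$.

So, up to a shift and a sign, the summand corresponding to $g$ is $O\otimes\bigwedge N^*$ with the differential $\sigma\wedge\cdot$, where $\sigma\in O\otimes N^*$ is the map $v\mapsto v-gv$. By (C), $\sigma$ takes the value $1$ on some element of $O\otimes N$. Contraction with this element is a contracting homotopy.
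\end{proof}

\begin{Prop}\label{Prop:solve}
There is a unique $a\in\cc K^1$ with $F(a)=0$, and it is $\Gamma$-invariant. Consequently, there are unique $\phi_{\lambda\mu}\in\cc\,e_\lambda Be_\mu$ for which (\ref{eq:Dunkl}) defines a homomorphism $\HH\rightarrow B$.
\end{Prop}
\begin{proof}
{\it Step 1.} For $a\in\cc K^1$ and $a'\in\cc^nK^1$, $n\geqslant1$, we have
\begin{equation}\label{eq:lin}
F(a+a')\equiv F(a)+[\uD,a']\mod\cc^{n+1}K .
\end{equation}
Since $K^0=0$, Lemma \ref{Lem:acyclic} shows that $[\uD,\cdot]$ is injective on $\cc^nK^1/\cc^{n+1}K^1$. By induction on $n$ we get, for $a,\tilde a\in\cc K^1$,
\begin{equation}\label{eq:uniq}
F(a)\equiv F(\tilde a)\mod\cc^nK\quad\Longrightarrow\quad a\equiv\tilde a\mod\cc^nK .
\end{equation}
So there is at most one solution. It is invariant because $F(g.a)=g.F(a)$.

{\it Step 2.} We have $F(0)\in\cc K^2$ by Lemma \ref{Lem:K}. Suppose that $a\in\cc K^1$ satisfies $F(a)\in\cc^nK^2$. Then $F(g.a)\in\cc^nK^2$ as well, and (\ref{eq:uniq}) gives $a-g.a\in\cc^nK^1$ for all $g$. Each $\kappa_g$ vanishes modulo $\cc$. So (\ref{eq:Bianchi}) yields
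$$[\uD,F(a)]\equiv[\uD+a,F(a)]\equiv0\mod\cc^{n+1}K.$$
By Lemma \ref{Lem:acyclic} and (\ref{eq:lin}), there is $a'\in\cc^nK^1$ with $F(a+a')\in\cc^{n+1}K^2$. These corrections converge to a solution.
\end{proof}

\subsection{Proofs of Theorem \ref{Thm:main} and Corollary \ref{Cor:field}}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $I_b\subset SV$ be the kernel of the evaluation at $b$. Set $\n:=I_b\cap(SV)^\Gamma$ and $\underline\n:=I_b\cap(SV)^{\uG}$. A prime $P$ of $SV$ contains $\n$ if and only if it contains some $I_{gb}$, $g\in\Gamma$. Indeed, if it contains none, then there is $f\in I_b$ outside all the primes $gP$, and $\prod_ggf\in\n\setminus P$. The same holds for $\underline\n$ and $\uG$.

(1) Take $A=\uH^{\wedge_b}$. By Lemma \ref{Lem:flat}, (A) and (B) hold, with $O$ the $\underline\n$-adic completion of $SV$. A maximal ideal of $O$ contains $\underline\n$, and hence contains $I_{hb}$ for some $h\in\uG$. The pair $(hb,w)$ is admissible. So for $g\notin\uG$ there is $v$ with $\langle w,v-gv\rangle=0$ and $\langle hb,v-gv\rangle=1$. The element $v-gv$ is not in our maximal ideal. This proves (C), and Proposition \ref{Prop:solve} applies.

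(2) Modulo $\cc$, the homomorphism $\theta$ sends $f\in SV$ to the diagonal matrix with entries $\gamma^{-1}f$. In particular, $f\in\n$ goes to the scalar matrix $f$. So $\theta$ extends by continuity to $\HH^{\wedge_b}$.

By (\ref{eq:adm}) and the first paragraph, the ideals $\gamma(\underline\n)SV$, $\gamma\in\Gamma/\uG$, are pairwise comaximal, and their product has the same radical as $\n SV$. Therefore
$$\HH^{\wedge_b}/\cc\HH^{\wedge_b}=\Bigl(\prod_{\gamma\in\Gamma/\uG}\gamma O\Bigr)\#\Gamma .$$
The map $\theta$ takes the idempotents of this product to the $e_{\gamma w}$, and it is the identity on the corner $O\#\uG$. These idempotents are $\Gamma$-conjugate and sum to $1$. Hence $\theta$ is bijective modulo $\cc$, and so bijective by Lemma \ref{Lem:flat}. It is a homeomorphism because $\n O$ and $\underline\n O$ have the same radical.

(3) Write $a=\sum\phi_{\lambda\mu}\otimes(\lambda-\mu)$ and evaluate the $(\lambda,\mu)$-entry of $F(a)=0$ on $(u,u')$. We get the Riccati system
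\begin{equation}\label{eq:Ric}
[\underline u,\phi_{\lambda\mu}]+\sum_{\nu\neq\lambda,\mu}\langle\lambda-\nu,u\rangle\,\phi_{\lambda\nu}\phi_{\nu\mu}=e_\lambda\,\kappa(u,u')\,e_\mu .
\end{equation}
The diagonal entry of $\underline u$ at $\gamma w$ is $\gamma^{-1}u$, which differs from the scalar $\langle\gamma b,u\rangle$ by a topologically nilpotent element. Since $\langle\gamma b-\gamma'b,u\rangle=1$, the operator $1-\ad\underline u$ is topologically nilpotent on $e_\lambda Be_\mu$. So $G_{\lambda\mu}$ converges and is inverse to $\ad\underline u$ there.

Thus (\ref{eq:Ric}) has the form
\begin{equation}\label{eq:fix}
\phi=\phi^{(1)}+Q(\phi,\phi)
\end{equation}
with $Q$ bilinear. This equation has only one solution that vanishes modulo $\cc$, namely the sum of the terms (\ref{eq:rec}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:field}]
For $\gamma\notin\uG$ we have $\gamma b-b\neq0$. By $(*)$, the condition $\gamma w-w\in k(\gamma b-b)$ defines a proper subspace of $(V^*)^{\uG}$. Any $w$ outside these finitely many subspaces gives an admissible pair. The automorphism $v\mapsto v+\langle b,v\rangle$ of $\uH$ identifies $\uH^{\wedge_b}$ with $\uH^{\wedge_0}$. The isomorphism follows.

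The kernel of $\gamma-1$ on $(V^*)^{\uG}$ is the fixed space of the subgroup generated by $\uG$ and $\gamma$, and it does not contain $b$. So $(*)$ holds whenever the fixed spaces of all subgroups have even dimension. If $\operatorname{char}k\nmid|\Gamma|$, these spaces are symplectic. For a subgroup of $S_n\ltimes\Gamma_1^n$, the fixed space is a sum over the orbits in $\{1,\ldots,n\}$. Each summand is isomorphic to the fixed space of a subgroup of $\Gamma_1$ in $k^2$, and so has dimension $0$ or $2$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:loc}}
The set $U$ of all $b$ such that $(b,w)$ is admissible is the complement to the subspaces $(V^*)^\gamma+kw$, $\gamma\notin\uG$. Such a subspace has codimension $\operatorname{rk}(\gamma-1)-1$. For $\gamma=s\in S$ it is the hyperplane $\alpha_s=0$, and otherwise its codimension is at least $3$. Also, $\delta$ is $\uG$-invariant because $h\alpha_s=\alpha_{hsh^{-1}}$ for $h\in\uG$. So $U$ is $\uG$-stable and $k[U]=SV[\delta^{-1}]$.

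The algebras $\uH_f$ are the sections of a sheaf on $V^*/\uG$, see \cite{L}, Subsection 2.4. That construction works in any characteristic: it only uses that a lift of $f$ is $\ad$-nilpotent on $\uH/\cc^n\uH$. As localization is exact, $\uH_f$ satisfies (A) and (B) with $O=SV[f^{-1}]$. If $\{f\neq0\}\subset U$, then (C) holds by the Nullstellensatz. Proposition \ref{Prop:solve} gives elements $\phi_{\lambda\mu}$ over each such open set. By uniqueness they glue to sections over $U/\uG$.

The restriction map from $\uH_\delta$ to the sections over $U/\uG$ is bijective. Modulo $\cc^n$ this follows by induction on $n$ from $k[U]=SV[\delta^{-1}]$ and the five lemma, and then we pass to the limit. This proves existence and uniqueness.

For $b\in U$ the lifts of $\delta$ are invertible in $\uH^{\wedge_b}$. We get a homomorphism $\uH_\delta\rightarrow\uH^{\wedge_b}$, and by uniqueness it takes our $\phi_{\lambda\mu}$ to those of Theorem \ref{Thm:main}. Finally, $(*)$ holds for $\uG$. If $\Gamma_b\subset\uG$, the proof of Corollary \ref{Cor:field} shows that $(b,w)$ is admissible for general $w\in(V^*)^{\uG}$. \qed

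\section{Applications to nonzero parameters}\label{S_appl}
\subsection{Algebraicity of Dunkl operators}
We use the notation of Subsection \ref{SS_appl}. The point of this section is that (\ref{eq:Ric}) is a polynomial system over the center. So its solution is algebraic and can be continued away from the zero parameter.

Let $H_\hbar$ be the Rees algebra of $H$. It is an algebra of the kind considered in Section \ref{S_compl}, with $k\hbar$ in place of $\cc$ and with the form $\hbar^2(t\omega+\sum c(s)\omega_ss)$. It is finite over its center $Z_\hbar$, the Rees algebra of $Z$. Fix $b\in V^*$, put $\uG=\Gamma_b$, and choose $w$ so that $(b,w)$ is admissible.

The point $b$ defines closed points in the fibers $\hbar=0$ of $\Spec Z_\hbar$ and $\Spec\underline Z_\hbar$. By the description of $\gr Z$, the completions of $H_\hbar$ and $\underline H_\hbar$ at these points are $H_\hbar^{\wedge_b}$ and $\underline H_\hbar^{\wedge_b}$. Let $\phi$, $\theta$ and $D=\theta|_V$ be given by Theorem \ref{Thm:main} for $H_\hbar$.

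\begin{Prop}\label{Prop:alg}
There is an affine \'etale neighborhood $(Y,y_0)$ of $b$ in $\Spec\underline Z_\hbar$ with the following properties.
\begin{enumerate}
\item $\phi$ is defined in $B_Y:=\CC(\underline H_\hbar)\otimes_{\underline Z_\hbar}k[Y]$, and (\ref{eq:Dunkl}) gives a homomorphism $\theta:H_\hbar\rightarrow B_Y$.
\item $\theta(Z_\hbar)\subset k[Y]$. The resulting morphism $Y\rightarrow\Spec Z_\hbar$ is \'etale and sends $y_0$ to $b$, and $H_\hbar\otimes_{Z_\hbar}k[Y]\rightarrow B_Y$ is an isomorphism.
\item Let $K_Y$ be the module $K$ constructed from $B_Y$. Then $(K_Y^\Gamma,[D,\cdot])$ is an exact complex.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $(\mathcal O,\n)$ be the henselization of $\underline Z_\hbar$ at $b$. Consider the finite $\mathcal O$-module
$$M:=\bigoplus_{\lambda\neq\mu}e_\lambda\CC(\underline H_\hbar)e_\mu\otimes_{\underline Z_\hbar}\mathcal O .$$
The operators $\ad\underline u$ in (\ref{eq:Ric}) are $\mathcal O$-linear and become invertible after completion. So they are invertible on the corresponding summands of $M$. Hence in (\ref{eq:fix}) we have $\phi^{(1)}\in\n M$, and $Q$ is an $\mathcal O$-bilinear map $M\times M\rightarrow M$.

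Choose a surjection $\mathcal O^r\rightarrow M$. Lift $\phi^{(1)}$ to $\n\mathcal O^r$, and lift $Q$ to a bilinear map on $\mathcal O^r$. The lifted equation is a system of $r$ polynomial equations in $r$ unknowns. Modulo $\n$ it has the solution $0$, at which the Jacobian matrix is the identity. By Hensel's lemma it has a solution in $\n\mathcal O^r$. Equation (\ref{eq:fix}) has only one solution in $\n M^\wedge$. Therefore $\phi\in M$.

The completion of $\mathcal O$ is faithfully flat over $\mathcal O$. So the relations of $H_\hbar$ hold over $\mathcal O$, and hence over some \'etale neighborhood $Y$. This is (1).

For a module-finite algebra, taking the center commutes with flat base change. By Theorem \ref{Thm:main}(2), $\theta$ identifies the completions of $Z_\hbar$ and $\underline Z_\hbar$ at $b$. In particular, $\theta(Z_\hbar)\subset\mathcal O$, and we may assume that $\theta(Z_\hbar)\subset k[Y]$. The other claims in (2) hold after completion at $y_0$, and so they hold after shrinking $Y$.

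By Lemma \ref{Lem:K}, the $k[Y]$-linear operator $[D,\cdot]$ preserves $K_Y^\Gamma$, and its square $[\kappa,\cdot]$ vanishes there. The completion of this complex at $y_0$ is $\hbar$-adically complete and has no $\hbar$-torsion. Its reduction modulo $\hbar$ is exact by Lemma \ref{Lem:acyclic}, as $|\Gamma|$ is invertible. So the completion is exact. The cohomology modules of $K_Y^\Gamma$ are finite over $k[Y]$, and hence they vanish near $y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:gen}}
{\it Step 1.} The Rees algebra of $k[\overline\Sigma]$ defines an irreducible closed subvariety of $\Spec Z_\hbar$. It is the union of $\overline\Sigma\times k^\times$ and $\VA(\Sigma)$, so it contains $b$. The image of $Y$ is an open neighborhood of $b$. Hence it meets $\Sigma\times\{\tau\}$ for some $\tau\neq0$, necessarily in a dense open subset. After rescaling $Y$ and $D$ by the action of $k^\times$, we may assume that $\tau=1$. Let $x$ lie in this open subset. Choose $y\in Y$ over $(x,1)$, and let $(\underline x,1)$ be its image in $\Spec\underline Z_\hbar$.

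{\it Step 2.} Let $\fa\subset S(\cc)$ be the maximal ideal of $(t,c)$. Set $B:=\CC(\uH^{\wedge_{\underline x}})$, and construct $K$ and $F$ from $B$ as in Subsection \ref{SS_forms}. By Lemma \ref{Lem:flat}, $B$ is $\fa$-flat, and $B/\fa B$ is the completion of $B_Y/(\hbar-1)$ at $y$. So Proposition \ref{Prop:alg} provides an invariant solution $\bar a\in K^1/\fa K^1$ of $F=0$. Moreover, $(K/\fa K)^\Gamma$ is exact for the differential $[\uD+\bar a,\cdot]$. Indeed, $\hbar-1$ is not a zero divisor on the exact complex $K_Y^\Gamma$, and completion at $y$ is exact.

Lift $\bar a$ to an invariant $a\in K^1$. Suppose that $F(a)\in\fa^nK^2$, $n\geqslant1$. The element $F(a)$ is invariant, and $[\uD+a,F(a)]=0$ by (\ref{eq:Bianchi}). So its class in $\fa^n/\fa^{n+1}\otimes(K/\fa K)^\Gamma$ is a coboundary. This gives an invariant $a'\in\fa^nK^1$ with $F(a+a')\in\fa^{n+1}K^2$. In the limit we obtain a homomorphism $\HH\rightarrow B$.

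By Proposition \ref{Prop:alg}(2), modulo $\fa$ this homomorphism identifies the completions at $x$ and $\underline x$, together with the ideals generated by $\n_x$ and $\n_{\underline x}$. So it extends to $\HH^{\wedge_x}$, and the extension is a topological isomorphism by Lemma \ref{Lem:flat}.

{\it Step 3.} The automorphisms $v\mapsto v+\langle\xi,v\rangle$ of $\uH$, where $\xi\in(V^*)^{\uG}$, act transitively on $X_0$ and trivially on $\underline X^+$. So we can move $\underline x$ to a point $(0,x_+)$. \qed

\subsection{Proof of Theorem \ref{Thm:all}}
Theorem \ref{Thm:gen} gives (\ref{eq:x}) for one point $x\in\Sigma$ and some $x_+$. The Poisson bracket on the completion of $Z$ at $x$ is induced by $\frac1{\tb}[\cdot,\cdot]$ in $\HH^{\wedge_x}/(\cb-c)$, and similarly for $\underline Z$. So (\ref{eq:x}) preserves the brackets. The rank of the bracket at $x$ is $\dim\Sigma=\dim\mathcal L=\dim V_0$. The rank at $(0,x_+)$ is $\dim V_0$ plus the rank at $x_+$. Hence the latter is zero, and $\{x_+\}$ is a leaf.

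It remains to show that the algebras $\HH^{\wedge_x}$, $x\in\Sigma$, are pairwise isomorphic. We use Hamiltonian flows, as Brown and Gordon did for the algebras $\HH/\m_x$ in \cite{BG}, Theorem 4.2.

Every $z\in Z$ lifts to an element $\tilde z\in\HH$ that is central modulo $\tb$. This follows from the Satake isomorphism, see \cite{EG}, Theorem 3.1, or \cite{L}, Subsection 2.8. The $S(\cc)$-linear derivation $\partial_z:=\frac1{\tb}\ad\tilde z$ of $\HH$ induces $\{z,\cdot\}$ on $Z$. Let $\xi_z$ be the corresponding vector field on $\Sigma$.

Let $\mathcal J\subset\mathcal O_\Sigma\otimes\HH$ be the preimage of the ideal of $\mathcal O_\Sigma\otimes H$ generated by the elements $1\otimes z'-z'|_\Sigma\otimes1$, $z'\in Z$. The sheaf $\mathcal A_n:=(\mathcal O_\Sigma\otimes\HH)/\mathcal J^n$ is coherent, because $\mathcal A_1=\mathcal O_\Sigma\otimes_ZH$ is coherent and $\mathcal O_\Sigma\otimes\HH$ is Noetherian. Its fiber at $x$ is $\HH/\m_x^n$. The derivation $\xi_z\otimes1+1\otimes\partial_z$ takes the generator attached to $z'$ to the one attached to $\{z,z'\}$. So it preserves $\mathcal J$.

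Locally on $\Sigma$, choose $z_1,\ldots,z_m$ such that the fields $\xi_{z_i}$ form a frame. The corresponding derivations define connections on all the sheaves $\mathcal A_n$, which are therefore locally free. These connections are compatible with the products, with $S(\cc)$ and with the projections $\mathcal A_{n+1}\rightarrow\mathcal A_n$. Parallel transport along a path identifies the inverse systems $(\HH/\m_x^n)_n$ at its endpoints. Since $\Sigma$ is connected, the theorem follows. \qed

\section{Rational Cherednik algebras and other examples}\label{S_ex}
\subsection{Comparison with the Bezrukavnikov--Etingof formula}\label{SS_Cher}
Let $k=\C$, $\Gamma\subset\operatorname{GL}(\h)$ and $V=\h\oplus\h^*$. The spaces $\h$ and $\h^*$ are commutative in $\HH$, and we normalize the remaining relations as
$$[y,x]=\tb\langle y,x\rangle-\sum_{s\in S}\cb(s)\langle x,\alpha_s^\vee\rangle\langle y,\alpha_s\rangle s,\qquad x\in\h^*,\ y\in\h .$$
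In this subsection $\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ are a root and a coroot of $s$, with $\langle\alpha_s,\alpha_s^\vee\rangle=2$ and $s\alpha_s=\zeta_s\alpha_s$.

Take $b,w\in V^*$ with stabilizer $\uG$ such that $b$ vanishes on $\h$ and $w$ vanishes on $\h^*$. This pair is admissible, and $\theta(x)=\underline x$. We can choose all the vectors $u$ in $\h^*$, and then the quadratic terms in (\ref{eq:Ric}) disappear. For $\lambda\neq\mu$, the entry $e_\lambda\theta(y)e_\mu$ is the unique solution of $[\underline u,\cdot\,]=e_\lambda\kappa(u,y)e_\mu$. Since $x-sx=\frac{1-\zeta_s}2\langle x,\alpha_s^\vee\rangle\alpha_s$, we get
$$\theta(y)=\underline y+\sum_{s\in S}\ \sum_{\lambda:\,s\lambda\neq\lambda}\frac{2\cb(s)}{1-\zeta_s}\,\langle y,\alpha_s\rangle\,(e_\lambda\underline{\alpha_s})^{-1}e_\lambda s,$$
where the inverse is taken in $e_\lambda Be_\lambda$. These are the classical Dunkl operators. The formula of \cite{BE} uses their other standard normalization, with $s-1$ in place of $s$.

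\subsection{Kleinian groups}
Let $\Gamma\subset\operatorname{SL}_2(\C)$ and $\uG=\{1\}$. Then $(b,w)$ is admissible for any basis $b,w$ of $V^*$. Take $\lambda=w$ and $\mu=s^{-1}w$, and set $\alpha:=u-su$, $\epsilon:=\omega(u,su)$. We have $\phi^{(1)}_{\lambda\mu}=\cb(s)\,\omega(u,u')\,\psi\,e_ws$, where $u\psi-\psi\cdot(su)=1$. For a function $\psi$ of $\alpha$, this equation reads $\alpha\psi-\epsilon\tb\,\psi'=1$. So
$$\psi=\sum_{m\geqslant0}(2m-1)!!\,(-\epsilon\tb)^m\,\alpha^{-2m-1}.$$
Here $\epsilon=0$ exactly when $w$ is an eigenvector of $s$. So for non-abelian $\Gamma$ some of these series diverge, and the Dunkl operators are only formal in $\tb$. By Proposition \ref{Prop:alg}, they are nevertheless algebraic at $\tb=0$.

\subsection{Condition $(*)$ cannot be dropped}
Let $k$ be a field of characteristic $p>2$, and let $V$ have a basis $x,y$ with $\omega(x,y)=1$. Let $\Gamma$ be generated by $s=-1$ and the transvection $g:x\mapsto x$, $y\mapsto y+x$. Define $b$ by $\langle b,x\rangle=0$ and $\langle b,y\rangle=1$. Then $\uG=\Gamma_b$ is generated by $g$ and has index $2$, and $(V^*)^{\uG}$ is a line.

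\begin{Prop}\label{Prop:counter}
For the SRA of this group there is no $S(\cc)$-algebra homomorphism $\HH\rightarrow\Mat_2(\uH^{\wedge_0})$. In particular, $\HH^{\wedge_b}$ is not isomorphic to $\Mat_2(\uH^{\wedge_0})$ as an $S(\cc)$-algebra.
\end{Prop}
\begin{proof}
We have $S\cap\uG=\varnothing$. So there is a homomorphism $\uH^{\wedge_0}\rightarrow k[[\cb(s)]]$ that sends $g$ to $1$ and kills $V$ and all parameters except $\cb(s)$. A homomorphism as in the statement would then give a two-dimensional representation of $\HH$ over $k((\cb(s)))$ in which $[x,y]=\cb(s)\,s$.

In this representation $s$ has trace $0$, so its eigenvalues are $1$ and $-1$. The operator $g$ commutes with $s$, so it is diagonalizable. As $g^p=1$, it is the identity. Now $gyg^{-1}=y+x$ forces $x=0$. Hence $\cb(s)\,s=0$, a contradiction.
\end{proof}

\end{document}
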